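\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\epsilon{\varepsilon}
\newcommand\CC{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Herm{\mathbb{H}}
\newcommand\DDC{D^2_{\CC}}
\newcommand\cone{\mathcal{C}}
\newcommand\MM{\mathcal{M}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dist{\operatorname{dist}}
\newcommand\real{\operatorname{Re}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\ens[1]{\left\{#1\right\}}

\title{An elementary proof of local regularity for complex degenerate elliptic equations comparable to the Monge-Amp\`ere equation}
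\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Abja and Olive that bounds the Laplacian of $W^{2,p}_{\loc}$ solutions to concave homogeneous equations $F(\DDC u)=f$.
The original proof depends on Ko{\l}odziej's $L^\infty$ estimate.
We replace this estimate by a dimension count for polynomials, so that no pluripotential theory is used and no auxiliary equation is solved.
\end{abstract}

\textbf{Keywords.} degenerate elliptic equations, interior estimates, Bergman function

\vspace{0.2cm}
\textbf{AMS Subject Classifications.} 35J70, 32W20, 32A25

\section{Introduction and main result}

This paper concerns interior bounds for the Laplacian of strong solutions to
\begin{equation}\label{equ}
F(\DDC u)=f,
\end{equation}
where $F$ is a degenerate elliptic operator acting on the complex Hessian $\DDC u$.

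The model case is the complex Monge-Amp\`ere equation $\det(\DDC u)=f>0$.
Adapting a method of Trudinger \cite{Tru80}, B{\l}ocki and Dinew \cite{BD11} showed that a plurisubharmonic solution in $W^{2,p}_{\loc}$ has a locally bounded Laplacian if $f\in C^{1,1}$ and $p>n(n-1)$.
An example from \cite{Blo99} rules out $p<n(n-1)$.
The complex $k$-Hessian equation was treated in \cite{DK14} for $p>n(k-1)$.
Abja and Olive \cite{AO21} then proved a general theorem that contains both results and also covers the $k$-Monge-Amp\`ere equation.
For the Monge-Amp\`ere equation, the endpoint $p=n(n-1)$ was reached very recently in \cite{WWZ26}, by first improving the integrability of $\Delta u$ and then applying \cite{BD11}.

The deep ingredient in \cite{AO21} is an estimate of Alexandrov-Bakelman-Pucci (ABP) type, quoted from \cite{ADO20}.
Like the proof in \cite{BD11}, it relies on the $L^\infty$ estimate that Ko{\l}odziej \cite{Kol98} obtained by pluripotential theory.
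Other routes to such estimates are now available: the PDE method of \cite{GPT23}, its adaptation to ABP estimates in \cite{Liu24}, and the short heat flow argument of \cite{GSS26} on compact K\"ahler manifolds.
Each of them needs the solvability of an auxiliary complex Monge-Amp\`ere equation and a uniform integrability theorem for (quasi-)plurisubharmonic functions.

Our purpose is to prove the theorem of Abja and Olive, in full generality, without any of these tools.
The starting point is that the polynomials of degree at most $m$ on $\CC^n$ form a space of dimension at least $m^n/n!$.
This dimension is the integral of a weighted Bergman function, and the mean value property bounds that function by a determinant.
An ABP estimate follows directly.
The passage from this estimate to the theorem also becomes shorter.
In \cite{AO21} one differentiates the product of a cutoff function and a power of an approximate Laplacian, and then absorbs the gradient terms.
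Here we subtract a quadratic polynomial from a discrete Laplacian, and no gradient term arises.
The only results used without proof are textbook facts on integration and Sobolev spaces.

The notation is fixed in Section \ref{sect nota} and the theorem is stated in Section \ref{sect main}.
We prove the ABP estimate in Section \ref{sect prelim} and deduce the theorem in Section \ref{sect proof}.

\subsection{General notations}\label{sect nota}

\begin{itemize}
\item
$\Omega$ is a bounded domain of $\CC^n$, $n\geq 1$, and $\Omega_\epsilon=\ens{z\in\Omega \mid \dist(z,\partial\Omega)>\epsilon}$.
Open balls are written $B_r(z)$, with $B_r=B_r(0)$.
The Lebesgue measure of a set $E$ is $\abs{E}$.

\item
$\Herm^n$ is the space of $n\times n$ Hermitian matrices, with the Frobenius norm.
The positive definite matrices form the cone $\cone_n$, and those of positive trace form the cone $\cone_1$.

\item
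We write $x^+=\max\ens{x,0}$.
If $A\in\Herm^n$ has eigenvalues $\lambda_1,\ldots,\lambda_n$, we set
$$\MM(A)=\left(\lambda_1^+\cdots\lambda_n^+\right)^{1/n}.$$
Thus $\MM=\det^{1/n}$ on $\cone_n$ and $\MM=0$ elsewhere.
This function is continuous and $\MM(A)\leq\norm{A}$.

\item
$\DDC u=(\partial^2u/\partial z_j\partial\bar z_k)_{j,k}$, and $\Delta u$ is its trace, that is, a quarter of the Laplacian of $\R^{2n}$.

\item
For a ball $B$ and $q>n$ we have the Sobolev embedding $W^{2,q}(B)\subset C^0(\overline{B})$, and we always take continuous representatives.

\item
$C(\ldots)$ stands for any positive constant determined by its arguments.
\end{itemize}

\subsection{Main result}\label{sect main}

The cone $\cone$ and the operator $F$ are fixed and satisfy the assumptions of \cite{AO21}:
\begin{enumerate}[(a)]
\item\label{domain}
\textbf{Domain:} $\cone$ is an open convex cone of $\Herm^n$ with $\cone_n\subset\cone\subset\cone_1$.

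\item\label{reg}
\textbf{Regularity:} $F:\overline{\cone}\to\R$ is of class $C^1$.

\item\label{pos}
\textbf{Positivity:} $F(A)>0$ for all $A\in\cone$.

\item\label{hom}
\textbf{Homogeneity:} for some $d>0$, $F(sA)=s^dF(A)$ whenever $s>0$ and $A\in\cone$.

\item\label{cvx}
\textbf{Concavity:} the function $G=F^{1/d}$ is concave on $\cone$.

\item\label{comp}
\textbf{Comparison with determinant:} $G\geq c_0\det^{1/n}$ on $\cone_n$, for some $c_0>0$.
\end{enumerate}
By \ref{reg}, the number $c_1=\sup\ens{\norm{DF(A)} \mid A\in\cone,\ \norm{A}=1}$ is finite.

\begin{theorem}[{\cite[Theorem 1.1]{AO21}}]\label{main thm}
Assume \ref{domain}--\ref{comp} and let
\begin{equation}\label{cond p}
p>n\max\ens{d-1,1}.
\end{equation}
Suppose that $f$ is positive, that $f^{1/d}\in C^{1,1}(\Omega)$, and that $u\in W^{2,p}_{\loc}(\Omega)$ satisfies
$$\DDC u\in\cone \quad\text{and}\quad F(\DDC u)=f \quad\text{a.e. in }\Omega.$$
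Let $\omega\subset\subset\Omega$ be open and nonempty, and put $\epsilon=\dist(\omega,\partial\Omega)/4$.
Then
$$0<\Delta u\leq R \quad\text{a.e. in }\omega,$$
where $R$ is determined by $n,p,d,c_0,c_1,\epsilon$, the norms $\norm{\DDC u}_{L^p(\Omega_\epsilon)}$ and $\norm{\Delta(f^{1/d})}_{L^\infty(\Omega_\epsilon)}$, and, when $d>1$, by $\inf_{\Omega_\epsilon}f$.
\end{theorem}

The constants $c_0$ and $c_1$ account for the dependence of $R$ on the fixed operator $F$, which is implicit in \cite{AO21}.

\begin{remark}
The proof gives slightly more than the original statement.
For $d<1$, the bound in \cite{AO21} also involves $\sup_{\Omega_\epsilon}f$, which is not needed here.
Moreover, it suffices that $f^{1/d}\in W^{2,q}_{\loc}(\Omega)$ for some $q>n$, the bound then depending on $q$ and on the $L^q$ norm of $\Delta(f^{1/d})$; see \eqref{final} below.
\end{remark}

\begin{remark}
The $C^\infty$ regularity of \cite[Corollary 1.2]{AO21} and its applications to Hessian equations are derived there from Theorem \ref{main thm} and the uniformly elliptic theory.
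That derivation is unchanged and we do not repeat it.
\end{remark}

\section{Proof of the main result}

The ideas combined below have the following sources.
Lemma \ref{lem remez} is a classical kind of inequality, going back to Remez and P\'olya; see \cite{BG73,BJZ05}.
The pointwise bound \eqref{morse} is a crude form of Berman's local version \cite{Ber04} of Demailly's holomorphic Morse inequalities \cite{Dem85}.
Its proof, and the idea of integrating it and comparing with the dimension of a space of polynomials, come from \cite[Section 3]{Ber09}, where they serve to study equilibrium measures.
Lemma \ref{lem level} takes the place of the volume-capacity inequality in Ko{\l}odziej's method, and it is followed by a summation over level sets in the manner of De Giorgi.
The resulting Theorem \ref{thm ABP} is a variant of \cite[Theorem 1.4]{ADO20} and \cite[Theorem 1.1]{Liu24}; what we have not found in the literature is this way of proving it.

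Applying an ABP estimate to an approximate Laplacian of $u$ is the strategy of \cite{BD11,AO21}, and \eqref{estim DG} is observed in \cite{AO21}.
Second differences and the choice of a weighted maximum point are standard devices, used for instance in \cite{WWZ26}.

\subsection{Preliminaries}\label{sect prelim}

Equation \eqref{equ} plays no role in this section.
Throughout, $B$ is a ball contained in $B_1$, level sets are taken inside $B$, polynomials are holomorphic, and $\kappa=3n\abs{B_2}$.

\paragraph{Growth of polynomials.}

\begin{lemma}\label{lem remez}
Let $E\subset B_1$ have positive measure and let $P$ be a polynomial of degree at most $m$, where $m\geq1$.
Then
$$\abs{P(z)}^2\leq\left(\frac{\kappa}{\abs{E}}\right)^{2m}\frac{1}{\abs{E}}\int_E\abs{P}^2, \quad \forall z\in B_1.$$
\end{lemma}

\begin{proof}
We may assume that $P(z)=1$.
For $\xi\in\partial B_2$, factor $P(z+\zeta\xi)=\prod_{j=1}^m(1-a_j\zeta)$, where $\zeta\in\CC$ and some $a_j$ may vanish.
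By the arithmetic-geometric mean inequality,
$$\abs{P(z+\zeta\xi)}^{-1/m}\leq\frac1m\sum_{j=1}^m\abs{1-a_j\zeta}^{-1}.$$
For $a\neq0$ and $\abs{\zeta}<1$ we have $\abs{1-a\zeta}^{-1}\leq1+\abs{\zeta-1/a}^{-1}$.
The mean of $\abs{\zeta-b}^{-1}$ over the unit disc is largest for $b=0$, where it equals $2$.
Hence $\abs{P(z+\zeta\xi)}^{-1/m}$ has mean at most $3$ over the unit disc.

By polar coordinates, the mean of a function $\psi\geq0$ over $B_2(z)$ equals the mean of $n\abs{\zeta}^{2n-2}\psi(z+\zeta\xi)$ over $\abs{\zeta}<1$ and $\xi\in\partial B_2$.
As $E\subset B_2(z)$, we get $\int_E\abs{P}^{-1/m}\leq\kappa$.
The convexity of $x\mapsto x^{-2m}$ now gives
\[
\frac1{\abs{E}}\int_E\abs{P}^2
\geq\left(\frac1{\abs{E}}\int_E\abs{P}^{-1/m}\right)^{-2m}
\geq\left(\frac{\kappa}{\abs{E}}\right)^{-2m}. \qedhere
\]
\end{proof}

\paragraph{The dimension count.}

\begin{lemma}\label{lem level}
Let $w\in C^2(\overline{B})$ be negative on $\partial B$, and let $t>0$ be such that $E=\ens{w\geq t}$ has positive measure.
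Then
$$t\leq C(n)\log\left(\frac{\kappa}{\abs{E}}\right)\norm{\MM(-\DDC w)}_{L^n(\ens{w>0})}.$$
\end{lemma}

\begin{proof}
Multiplying $w$ and $t$ by the same positive number, we may assume that $t=2\log(\kappa/\abs{E})$.
We must then bound $\int_U\MM(-\DDC w)^n$ from below, where $U=\ens{w>0}\subset\subset B$.

Equip the polynomials of degree at most $m$ with the norm $\norm{P}_m^2=\int_B\abs{P}^2e^{mw}$, and let $(P_k)$ be an orthonormal basis.
The Bergman function is
$$K_m(z)=\sum_k\abs{P_k(z)}^2e^{mw(z)}=\max_{\norm{P}_m=1}\abs{P(z)}^2e^{mw(z)},$$
the two expressions being equal by the Cauchy-Schwarz inequality.
The first one gives
\begin{equation}\label{dim}
\int_BK_m=\binom{m+n}{n}\geq\frac{m^n}{n!}.
\end{equation}
We use the second one to bound $K_m$ from above, so let $\norm{P}_m=1$.

On $E$ we have $(\kappa/\abs{E})^{2m}=e^{mt}\leq e^{mw}$.
Lemma \ref{lem remez} thus yields $\abs{P}^2\leq1/\abs{E}$ in $B$, and therefore
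\begin{equation}\label{outside}
K_m\leq\frac{1}{\abs{E}} \quad\text{in } B\setminus U.
\end{equation}

Now let $z\in U$ and let $\lambda_j=\lambda_j(z)$ be the eigenvalues of $-\DDC w(z)$.
In suitable unitary coordinates $h_1,\ldots,h_n$, Taylor's formula reads
$$w(z+h)=w(z)+\real Q(h)-\sum_{j=1}^n\lambda_j\abs{h_j}^2+o(\abs{h}^2),$$
where $Q$ is a polynomial with $Q(0)=0$, and the remainder is uniform in $z\in U$.
Fix $\delta>0$ and consider the ellipsoid
$$S=\Big\{h\in\CC^n \ \Big|\ \sum_{j=1}^n(\lambda_j^++\delta)\abs{h_j}^2<\frac1m\Big\}\subset B_{1/\sqrt{m\delta}}.$$
For $m$ large, independently of $z\in U$, we have $z+S\subset B$ and the remainder is at least $-\delta\abs{h}^2$ on $S$.
Hence
$$mw(z)+m\real Q(h)\leq mw(z+h)+1, \quad \forall h\in S.$$
Since $S$ is invariant under the rotations $h\mapsto e^{is}h$, the mean over $S$ of the entire function $h\mapsto P(z+h)^2e^{mQ(h)}$ is its value $P(z)^2$ at the origin.
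It follows that
$$\abs{P(z)}^2e^{mw(z)}\leq\frac{e}{\abs{S}}\int_S\abs{P(z+h)}^2e^{mw(z+h)}\,dh\leq\frac{e}{\abs{S}}.$$
Computing the volume of $S$, we obtain
\begin{equation}\label{morse}
K_m\leq\frac{e\,m^n}{\abs{B_1}}\prod_{j=1}^n(\lambda_j^++\delta) \quad\text{in } U.
\end{equation}

Together, \eqref{dim}, \eqref{outside} and \eqref{morse} give
$$\frac1{n!}\leq\frac{\abs{B}}{m^n\abs{E}}+\frac{e}{\abs{B_1}}\int_U\prod_{j=1}^n(\lambda_j^++\delta).$$
Letting $m\to\infty$ and then $\delta\to0$, we find $\int_U\MM(-\DDC w)^n\geq\abs{B_1}/(e\,n!)$, as required.
\end{proof}

\paragraph{An ABP estimate.}

\begin{theorem}\label{thm ABP}
Let $n<q<\infty$ and $\theta=\frac12\big(\frac1n-\frac1q\big)$.
If $w\in W^{2,q}(B)$ is negative on $\partial B$, then
$$\max_{\overline{B}}w\leq C(n,q)\norm{\MM(-\DDC w)}_{L^q(B)}\abs{\ens{w\geq0}}^{\theta}.$$
\end{theorem}

\begin{proof}
Suppose first that $w\in C^2(\overline{B})$.
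We may assume that $\max w>0$, so that the numbers $\sigma_j=2^{-j}\abs{\ens{w\geq0}}$ are positive.
Let $t_0=0$ and, for $j\geq1$, let $t_j$ be the largest $t$ such that $\abs{\ens{w\geq t}}\geq\sigma_j$.
Then
$$\abs{\ens{w>t_j}}\leq\sigma_j\leq\abs{\ens{w\geq t_j}}, \quad \forall j\geq0.$$
The sequence $(t_j)$ is nondecreasing, and it tends to $\max w$ because $w$ is continuous.
If $t_{j+1}>t_j$, we apply Lemma \ref{lem level} to $w-t_j$ with $t=t_{j+1}-t_j$, and then H\"older's inequality:
$$t_{j+1}-t_j
\leq C(n)\log\left(\frac{2\kappa}{\sigma_j}\right)\sigma_j^{2\theta}\norm{\MM(-\DDC w)}_{L^q(B)}
\leq C(n,q)\,\sigma_j^{\theta}\norm{\MM(-\DDC w)}_{L^q(B)}.$$
The last step holds because $x^\theta\log(2\kappa/x)$ is bounded for $0<x\leq\abs{B_1}$.
Summing over $j$ proves the estimate.

In general, take $w_k\in C^\infty(\overline{B})$ converging to $w$ in $W^{2,q}(B)$, hence uniformly.
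Then $w_k<0$ on $\partial B$ for $k$ large, and $\limsup_k\abs{\ens{w_k\geq0}}\leq\abs{\ens{w\geq0}}$.
Since $\MM$ is continuous and $\MM(A)\leq\norm{A}$, dominated convergence gives $\MM(-\DDC w_k)\to\MM(-\DDC w)$ in $L^q(B)$ along a subsequence.
The estimate therefore passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{main thm}}\label{sect proof}

By \eqref{cond p}, we can fix a finite exponent $q=q(n,p,d)$ with $n<q\leq p/\max\ens{d-1,1}$.
Let $\theta$ be as in Theorem \ref{thm ABP}, and set $\gamma=2/\theta$ and $g=f^{1/d}$.

\begin{enumerate}[1)]
\item
\textbf{Reduction to the unit ball.}

We have $\Delta u>0$ a.e.\ because $\cone\subset\cone_1$, so only the upper bound needs a proof.
If $a\in\omega$, then $B_{2\epsilon}(a)\subset\subset\Omega_\epsilon$.
Replacing $u$ by $\epsilon^{-2}u(a+\epsilon z)$ and $f$ by $f(a+\epsilon z)$ preserves the equation and multiplies the norms in the statement by powers of $\epsilon$.
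It is thus enough to bound $\Delta u$ in $B_{1/2}$ when the equation holds in $B_2$ and $u,g\in W^{2,q}(B_2)$.

\item\label{step lin}
\textbf{The linearized operator.}

Define, almost everywhere,
$$L_uw=DG(\DDC u)\,\DDC w, \qquad \Lambda=DG(\DDC u)\,\Id.$$
As $G$ is homogeneous of degree $1$ and lies below its tangent planes,
\begin{equation}\label{tangent}
DG(A)A=G(A), \qquad DG(A)A'\geq G(A'), \qquad \forall A,A'\in\cone.
\end{equation}
In particular $\Lambda>0$.
Also, for every function $w$ of class $W^{2,q}$,
\begin{equation}\label{det vs L}
c_0\,\MM(-\DDC w)\leq(-L_uw)^+ \quad\text{a.e.}
\end{equation}
Indeed, the left-hand side vanishes unless $-\DDC w\in\cone_n$, and in that case \ref{comp} and \eqref{tangent} apply with $A'=-\DDC w$.

Since $DG=\frac1dG^{1-d}DF$ and $DF$ is homogeneous of degree $d-1$,
\begin{equation}\label{estim DG}
DG(A)\,\Id\leq\frac{c_1\sqrt n}{d}\left(\frac{\norm{A}}{G(A)}\right)^{d-1}, \quad \forall A\in\cone.
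\end{equation}
If $d\leq1$, the right-hand side is bounded, because $F(A)=\frac1dDF(A)A\leq\frac{c_1}{d}\norm{A}^d$.
If $d>1$, then $\Lambda\leq C(n,d,c_1)(\inf_{B_1}g)^{1-d}\norm{\DDC u}^{d-1}$ in $B_1$, and $q(d-1)\leq p$.
In both cases $\norm{\Lambda}_{L^q(B_1)}$ is bounded in terms of the quantities listed in the theorem.

\item
\textbf{The discrete Laplacian.}

Let $e_1,\ldots,e_{2n}$ be the standard basis of $\R^{2n}=\CC^n$.
For $0<\tau<1$ and $\phi\in W^{2,q}(B_2)$, define $T_\tau\phi\in W^{2,q}(B_1)$ by
$$T_\tau\phi(z)=\frac14\sum_{j=1}^{2n}\frac{\phi(z+\tau e_j)+\phi(z-\tau e_j)-2\phi(z)}{\tau^2}.$$
The $j$-th quotient equals $\int_{-1}^1(1-\abs{s})\,\partial_{e_j}^2\phi(z+s\tau e_j)\,ds$ for a.e.\ $z$.
By continuity of translations in $L^q$,
\begin{equation}\label{conv}
T_\tau\phi\longrightarrow\Delta\phi \quad\text{in } L^q(B_1) \text{ as } \tau\to0.
\end{equation}
Using \eqref{tangent} with $A=\DDC u(z)$ and $A'=\DDC u(z\pm\tau e_j)$, together with the equation $G(\DDC u)=g$, we get
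\begin{equation}\label{subsol}
L_u(T_\tau u)\geq T_\tau g \quad\text{a.e. in } B_1.
\end{equation}

\item
\textbf{Estimate at a weighted maximum point.}

Let $v=T_\tau u$, which is continuous on $\overline{B_1}$, and let $M=\max_{\overline{B_1}}(1-\abs{z})^\gamma v(z)$.
We claim that
\begin{equation}\label{claim}
M\leq\norm{T_\tau g}_{L^q(B_1)}+C(n,q,c_0)\left(1+\norm{\Lambda}_{L^q(B_1)}\right)^{1/\theta}\norm{v}_{L^1(B_1)}.
\end{equation}
We may assume that $M>\norm{T_\tau g}_{L^q(B_1)}$.
The maximum is then positive, so it is attained at some $z_0\in B_1$.
Put
$$r=\frac{1-\abs{z_0}}{2}, \qquad B=B_r(z_0), \qquad V=v(z_0),$$
so that $M=(2r)^\gamma V\leq V$.
On $\overline{B}$ we have $1-\abs{z}\geq r$, hence $v\leq2^\gamma V$.
Consequently, the function
$$w(z)=\frac{v(z)}{V}-\frac12-\frac{2^\gamma}{r^2}\abs{z-z_0}^2, \quad z\in\overline{B},$$
is negative on $\partial B$, while $w(z_0)=1/2$.
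Since $v\geq V/2$ wherever $w\geq0$,
$$\abs{\ens{w\geq0}}\leq\frac{2}{V}\norm{v}_{L^1(B_1)}.$$
By \eqref{subsol} we have $-L_uw\leq\abs{T_\tau g}/V+2^\gamma r^{-2}\Lambda$.
As $\norm{T_\tau g}_{L^q(B_1)}\leq V$ and $r<1$, it follows from \eqref{det vs L} that
$$c_0\norm{\MM(-\DDC w)}_{L^q(B)}\leq\frac{2^\gamma}{r^2}\left(1+\norm{\Lambda}_{L^q(B_1)}\right).$$
Theorem \ref{thm ABP} now gives
$$\frac12\leq\frac{C(n,q,c_0)}{r^2V^\theta}\left(1+\norm{\Lambda}_{L^q(B_1)}\right)\norm{v}_{L^1(B_1)}^\theta.$$
Since $\gamma\theta=2$, we have $r^2V^\theta=M^\theta/4$, and \eqref{claim} follows.

\item
\textbf{Conclusion.}

By \eqref{conv}, $T_\tau u\to\Delta u$ a.e.\ along some sequence $\tau\to0$, and the norms in \eqref{claim} converge.
Hence, for a.e.\ $z\in B_1$,
\begin{equation}\label{final}
(1-\abs{z})^\gamma\Delta u(z)\leq\norm{\Delta g}_{L^q(B_1)}+C(n,q,c_0)\left(1+\norm{\Lambda}_{L^q(B_1)}\right)^{1/\theta}\norm{\Delta u}_{L^1(B_1)}.
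\end{equation}
By step \ref{step lin} and H\"older's inequality, the right-hand side is bounded in terms of the quantities listed in the theorem.
This is the required bound for $\Delta u$ in $B_{1/2}$.
\qed
\end{enumerate}

\end{document}
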